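\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\OO{{\mathcal O}}
\def\DD{{\mathcal D}}
\def\VV{{\mathcal V}}
\def\GG{{\mathcal G}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\title{The groups acting on the transcendental cycles of K3 surfaces of finite height}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The automorphism group of a K3 surface of finite height acts on the transcendental cycles through a finite group. For every characteristic, every height and every even Picard number, we determine all the groups which arise in this way from groups of automorphisms. Non-cyclic groups occur exactly in characteristic at most 11, and the largest one has order 252. As a consequence we find the exact range in which the action on the two-forms determines the action on the transcendental cycles.
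\end{abstract}

\section{Introduction}

Let $Y$ be a complex projective K3 surface. By a theorem of Nikulin, $\Aut(Y)$ acts on the transcendental lattice through a finite cyclic group, and this group acts faithfully on the two-forms, \cite{Ni1}. If its order is $M$, a generator has characteristic polynomial $\Phi_M^n$, where $\Phi_M$ is the cyclotomic polynomial of degree $\phi(M)$. Conversely, Bayer-Fluckiger showed that every $\Phi_M^n$ with $M\geq 3$ and $n\phi(M)\leq 20$ is the characteristic polynomial of an automorphism on some transcendental lattice, \cite{BF}, Proposition 1.

Now let $k$ be an algebraically closed field of characteristic $p>0$, and let $X$ be a K3 surface of finite height $h$ over $k$. For $l\neq p$, the orthogonal complement $T_l(X)$ of $NS(X)$ in $H^2_{\acute et}(X,\Z_l)$ has rank $t=22-\rho(X)$, and $2h\leq t\leq 21$. We call $(p,h,t)$ the \emph{type} of $X$. There are representations
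$$\chi_{l,X}:\Aut(X)\to O(T_l(X)),\qquad \rho_X:\Aut(X)\to GL(H^0(X,\Omega^2_{X/k})).$$
The group $G_X=\im\chi_{l,X}$ is finite and independent of $l$, and there is a canonical surjection $p_{l,X}:G_X\to\im\rho_X$.

These representations were studied by Jang for odd $p$, \cite{J1}. He proved that $p_{l,X}$ is bijective if $k=\overline{\F}_p$ and $p\nmid|G_X|$ (loc.\ cit., Theorem 3.10). He also proved that the height is determined by $p$ modulo $N$ if an automorphism has order $N>2$ on the two-forms and $t\leq\phi(N)$ (loc.\ cit., Corollary 4.3). The condition on $k$ was removed in \cite{J2}, Corollary 3.5, and Ito computed the height of any good reduction of a K3 surface with complex multiplication, \cite{It}. For the orders of automorphisms of finite order see \cite{Ke}. The heights of surfaces with finite wild symplectic groups in characteristic 11, 7 and 5 are studied in \cite{Sc}, \cite{WZ}, \cite{Five}, and the supersingular case in \cite{J3}.

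In this paper we drop the hypotheses on $p$, on $|G_X|$ and on the size of $t$, and we classify the groups. We say a finite group \emph{occurs in type $(p,h,t)$} if it is isomorphic to a subgroup of $G_X$ for some $X$ of this type. The automorphisms involved may have infinite order. All our examples are defined over $\overline{\F}_p$, so they exist over every $k$.

Write $C_M$ for the cyclic group of order $M=p^aN$, where $p\nmid N$. Let
$$d=[\Q_p(\zeta_M):\Q_p]=\phi(p^a)\cdot(\text{the order of $p$ in }(\Z/N)^*).$$
We say $M$ is \emph{split} if no power of $p$ is congruent to $-1$ modulo $N$. We say $M$ is \emph{admissible} for $(p,h,t)$ if there are positive integers $n,s$ with
\begin{equation}\label{adm}
t=n\phi(M)\leq 21,\qquad h=sd,\qquad
\begin{cases} s\leq n&\text{if $M$ is split,}\\ 2s\leq n&\text{otherwise.}\end{cases}
\end{equation}

\medskip
THEOREM 4.3. Let $p$ be any prime and let $t$ be even.
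\begin{enumerate}
\item[(1)] $C_M$ occurs in type $(p,h,t)$ if and only if $M$ is admissible.
\item[(2)] Let $t\leq 18$. There is an $X$ of type $(p,h,t)$ with $G_X\simeq C_M$ if and only if $M$ is admissible and, in case $M$ is odd, $t\geq 12$.
\end{enumerate}

THEOREM 5.3. A non-cyclic group occurs in type $(p,h,t)$ if and only if it is isomorphic to a subgroup of a group listed for $(p,h,t)$ in Table 1. In $C_{p^a}\rtimes C_N$, a generator of $C_N$ acts by an automorphism of order $\gcd(N,p-1)$.

\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$p$&group&$(h,t)$\\ \hline
2&$SL_2(\F_3)$&$h\in\{2,6,10\}$, $4\mid t$, $2h\leq t\leq 20$\\
2&$SL_2(\F_3)\times C_7$&$(6,12)$\\ \hline
3&$C_3\rtimes C_4$&$h\in\{2,6,10\}$, $4\mid t$, $2h\leq t\leq 20$\\
3&$C_9\rtimes C_4$&$(6,12)$\\
3&$C_3\rtimes C_{16}$&$(4,8)$\\
3&$C_3\rtimes C_{32}$&$(8,16)$\\
3&$C_3\rtimes C_{44}$&$(10,20)$\\ \hline
5&$C_5\rtimes C_{16}$&$(4,8)$\\
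5&$C_5\rtimes C_{32}$&$(8,16)$\\ \hline
7&$C_7\rtimes C_{36}$&$(6,12)$\\ \hline
11&$C_{11}\rtimes C_4$&$(10,20)$\\ \hline
\end{tabular}

\smallskip
Table 1
\end{center}

The two theorems give the following sharp form of Jang's Theorem 3.10.

\medskip
COROLLARY 5.4. Let $t$ be even and $2h\leq t\leq 20$. The map $p_{l,X}$ fails to be bijective for some $X$ of type $(p,h,t)$ if and only if $p-1$ divides both $h$ and $t$. It is bijective for all $X$ of finite height in characteristic $p$ if and only if $p\geq 13$. The maximum of $|G_X|$ is $168,132,160,252$ for $p=2,3,5,7$ respectively, and is at most 66 for $p\geq 11$.

\medskip
If $t$ is odd, which cannot happen over $\overline{\F}_p$, then $G_X\subset\{\pm1\}$ by Proposition 3.1. We make no existence statement in that case. For $t=20$, and for the non-maximal non-cyclic groups, we do not decide in general whether a group which occurs can be the whole of $G_X$.

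The restrictions come from an embedding of $G_X$ into the automorphism group of the formal Brauer group. The finite subgroups of the latter were classified by Hewett, \cite{He}, and we determine which of them come from K3 surfaces. The non-unit slopes are also used to restrict wild groups in \cite{WZ}, \cite{Five}. To realize the cyclic groups we reduce K3 surfaces with complex multiplication, following the strategy of Taelman, \cite{Ta}. The good reduction criterion of \cite{Ma} needs $p\geq5$ and further hypotheses, so we prove the case we need for all $p$ in Section 2. The non-cyclic groups are realized by explicit equations.

\section{Cohomology and reduction of K3 surfaces}

Let $W$ be the ring of Witt vectors of $k$ and $K$ its fraction field. Let $X$ be of type $(p,h,t)$, and let $T_{cris}(X)$ be the orthogonal complement of $NS(X)$ in $H^2_{cris}(X/W)$. We recall four facts which hold for every $p$.

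(a) The rational Dieudonn\'e module of $\widehat{Br}_X$ is $D=H^2(X,W\OO_X)\otimes K$, of dimension $h$. There is an $\Aut(X)$-equivariant decomposition
\begin{equation}\label{slope}
T_{cris}(X)\otimes K=D\oplus(V\otimes_{\Q_p}K)\oplus D^*
\end{equation}
into parts of slopes $1-1/h$, $1$, $1+1/h$. Here $V$ is the $\Q_p$-space on which the Frobenius acts as $p$, \cite{AM}, \cite{Il}, II.7.2. The algebra $\DD=\End(\widehat{Br}_X)\otimes\Q$ is a central division algebra of degree $h$ over $\Q_p$. An automorphism of $\widehat{Br}_X$ of finite order is trivial on the tangent space $H^2(X,\OO_X)$ if and only if its order is a power of $p$.

(b) The characteristic polynomial of a $\Q$-linear combination of endomorphisms of $X$ on $H^2$ is rational, and is the same in $l$-adic and crystalline cohomology, \cite{KM}.

(c) The Tate conjecture holds for K3 surfaces over finitely generated fields, \cite{MP}, \cite{KMP}, \cite{IIK}.

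(d) $NS(X)\otimes W$ is primitive in $H^2_{cris}(X/W)$, and $X$ has a projective lifting over $W$ whose geometric generic fiber $Y$ satisfies $NS(Y)=NS(X)$, \cite{GK}, Section 10, \cite{LM}, Corollary 4.2.

By (d), the proof of finiteness in \cite{J1}, Proposition 3.6 works for all $p$. Indeed, $X$ and $Y$ have the same ample cone. An isometry of $NS(X)$ which preserves this cone and is trivial on the discriminant group comes from an automorphism of $Y$ which is trivial on the transcendental lattice. This automorphism specializes to $X$, \cite{MM}. As $\Aut(X)\to O(NS(X))$ has finite kernel, a subgroup of finite index of $\Aut(X)$ is trivial on all $T_l(X)$ and on $T_{cris}(X)$. By (b) these representations have the same kernel.

\begin{prop}\label{good}
Let $Y$ be a K3 surface over a finite extension $L$ of $\Q_p$ with residue field $\F_q$. Assume that $H^2_{\acute et}(Y_{\bar L},\Q_l)$ is unramified, and that the Frobenius has an eigenvalue $\lambda$, pure of weight 2, such that $\lambda/q$ is not a root of unity. Then, after a finite extension of $L$, $Y$ is the generic fiber of a smooth proper algebraic space over $\OO_L$.
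\end{prop}

\begin{proof}
{\bf First step: a non-ruled divisor.}
Take a regular proper model of $Y$, \cite{CP}, Theorem 1.1. Let $\mathcal Y$ be its base change to the strict henselization, with special fiber $Z$. With $\Q_l$-coefficients there is an exact sequence
$$H^2(Z)\to H^2(Y_{L^{nr}})\to H^3_Z(\mathcal Y).$$
The middle term surjects onto $H^2(Y_{\bar L})$ by the Hochschild--Serre sequence. By absolute purity the last term embeds in $H^1(Z^\circ)(-1)$, where $Z^\circ$ is the smooth locus of $Z_{red}$. So it has weights at least 3, and $\lambda$ occurs in $H^2(Z)$. Having weight 2, it occurs in the sum of the $H^2$ of resolutions of the components of $Z$. The $H^2$ of a uniruled surface is spanned by divisors, so some component is not uniruled.

By Epp's theorem, \cite{Ep}, the multiplicity of this component is removed by a finite extension of $L$. We thus obtain a discrete valuation $\nu$ of $L(Y)$ with the following properties. A uniformizer $\pi$ of $L$ is a uniformizer of $\nu$, and the residue field $\kappa$ is the function field of a geometrically integral surface which is not geometrically ruled.

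{\bf Second step: a model with integral special fiber.}
Choose a very ample divisor $H$ such that $H^0(Y,\OO(H))\subset L(Y)$ contains 1 and lifts of generators of $\kappa$. Write $H^2=2m-2$, so that $h^0(H)=m+1$. Since $L$ is complete, the sections with $\nu\geq0$ form a lattice $R$, and $R/\pi R$ embeds in $\kappa$. A basis of $R$ embeds $Y$ in $\PP^m_L$. Let $\mathcal Y_1\subset\PP^m_{\OO_L}$ be the closure. Its geometric special fiber has degree $2m-2$. It contains the center $Z_1$ of $\nu$, a non-ruled surface which spans $\PP^m$.

We use the classical bound $\deg Z_1\geq 2m-2$, and recall the proof. Let $S$ be the minimal resolution of the normalization of $Z_1$, and denote the hyperplane class on $S$ again by $H$. A multiple of $K_S$ is effective, so $K_S\cdot H\geq0$. The pullback $C$ of a general hyperplane is an integral Gorenstein curve with $h^0(H|_C)\geq m$ and $2p_a(C)-2\geq\deg Z_1$. Clifford's theorem if $H|_C$ is special, and Riemann--Roch otherwise, gives $h^0(H|_C)\leq\frac12\deg Z_1+1$. This is the bound.

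So the special fiber of $\mathcal Y_1$ is irreducible and generically reduced. Let $\mathcal Y_2$ be the normalization of $\mathcal Y_1$. Its geometric special fiber $Z_2$ is then integral.

{\bf Third step: the singularities.}
Let $f:S\to Z_2$ be the natural map and $\mathcal Q=f_*\OO_S/\OO_{Z_2}$. By flatness,
$$\chi(S,jH)=(m-1)j^2+2+\chi(\mathcal Q(j))-\operatorname{length}R^1f_*\OO_S .$$
The coefficient of $j$ is $-K_S\cdot H/2\leq0$ on the left and is non-negative on the right. Hence $K_S\cdot H=0$ and $\mathcal Q$ has finite length. An effective multiple of $K_S$ is then $f$-exceptional and $f$-nef, so it is zero. Thus the normalization of $Z_2$ has only rational double points, and $\chi(\OO_S)=2+\operatorname{length}\mathcal Q$. A surface with $K_S\equiv0$ has $\chi(\OO_S)\leq2$, \cite{BM}. So $\mathcal Q=0$, and Artin's simultaneous resolution, \cite{Ar}, applied to $\mathcal Y_2$ gives the model.
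\end{proof}

\section{Restrictions on the representation on the transcendental cycles}

In this section $X$ is of type $(p,h,t)$ over an arbitrary algebraically closed field.

\begin{prop}\label{free}
The action on $\widehat{Br}_X$ embeds $G_X$ in $\DD^*$. An element of $G_X$ of order $M$ has characteristic polynomial $\Phi_M^{t/\phi(M)}$. The kernel of $p_{l,X}$ is the unique Sylow $p$-subgroup of $G_X$.
\end{prop}

\begin{proof}
Let $\alpha\in\Aut(X)$ have order $M$ in $G_X$, and put $\epsilon_0=\frac1M\sum_{i=0}^{M-1}\alpha^i$. Put $\epsilon=1-\epsilon_0$ if $\alpha$ is trivial on $D$, and $\epsilon=\epsilon_0$ otherwise. Since $\DD$ is a division algebra, $\epsilon$ kills $D$ in both cases. We claim that $T'=\epsilon(T_l(X)\otimes\Q_l(1))$ is zero.

Spread out $X$, $\alpha$ and $NS(X)$ over a normal integral scheme $B$ of finite type over $\F_p$, with constant height. The endomorphism $M\epsilon$ of the relative formal Brauer group vanishes generically, so it vanishes on every fiber. Consider a closed point with residue field $\F_q$ and Frobenius $\varphi$. On the orthogonal complement of $NS(X)$ in the cohomology of this fiber, the characteristic polynomials of $\epsilon$ and $\epsilon\varphi$ are rational and independent of the cohomology theory. As $\epsilon$ kills the part of slope less than 1, the eigenvalues of Frobenius on $T'$ are algebraic integers. All their conjugates have absolute value 1, so they are roots of unity of degree at most 21.

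By the Chebotarev theorem, the elements of $\pi_1(B)$ have only finitely many characteristic polynomials on $T'$. So an open subgroup acts unipotently. If $T'\neq0$, this subgroup fixes a non-zero vector, contrary to the Tate conjecture. This proves the claim.

Hence a non-trivial element of $G_X$ is non-trivial on $D$ and has no fixed vector in $T_l(X)$. Applying this to the powers of $\alpha$, we see that all eigenvalues of $\alpha$ are primitive $M$-th roots of unity. The remaining assertions follow from (b), (a) and Serre duality.
\end{proof}

\begin{prop}\label{cyc}
The order $M$ of any $c\in G_X$ is admissible.
\end{prop}

\begin{proof}
We have $t=n\phi(M)$. The algebra $\Q_p[c]/(\Phi_M(c))$ is a product of fields $F_w$ of degree $d$, indexed by the places $w\mid p$ of $\Q(\zeta_M)$. The corresponding summands $T_w$ of $T_{cris}(X)\otimes K$ have dimension $nd$. The image of this algebra in $\DD$ is a single factor $F_v$, so $h=sd$ for an integer $s$. Moreover $D\subset T_v$ and $D^*\subset T_{\bar v}$, and $v\neq\bar v$ exactly when $M$ is split. By (\ref{slope}), the $v$-part of $V$ has dimension
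\begin{equation}\label{dimV}
\dim V_v=(n-s)d\ \text{ if $M$ is split},\qquad \dim V_v=(n-2s)d\ \text{ otherwise}.
\end{equation}
This gives (\ref{adm}).
\end{proof}

\begin{prop}\label{noncyc}
A non-cyclic subgroup $G\subset G_X$ embeds in a group listed for $(p,h,t)$ in Table 1.
\end{prop}

\begin{proof}
By Proposition \ref{free}, $G=P\rtimes\langle\sigma\rangle$, where $P$ is a $p$-group and $\sigma$ has order $N$ prime to $p$. Abelian subgroups of $G\subset\DD^*$ are cyclic, so $P$ is cyclic or generalized quaternion.

{\bf First case: $P$ is generalized quaternion.}
Then $p=2$, and a subgroup $Q_8\subset P$ spans a quaternion division algebra $\mathbb H$ over $\Q_2$. We have $\DD=\mathbb H\otimes\DD'$, where $\DD'$ is the centralizer. Since $\DD$ is a division algebra, the degree $h/2$ of $\DD'$ is odd. So $h\in\{2,6,10\}$. The space $V$ is an $\mathbb H$-module of dimension $t-2h$ over $\Q_2$, so $4\mid t$. A subgroup $Q_{16}\supset Q_8$ would give $\sqrt2\in\DD'$, which is impossible. Hence $P=Q_8$.

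The Hurwitz units of $\mathbb H$ form a group $SL_2(\F_3)\supset Q_8$. One of them, $\omega$, satisfies $\omega^3=1$ and acts on $Q_8$ as $\sigma$ does. Then $c=\omega^{-1}\sigma\in\DD'$ has odd order $m$, and the order of 2 modulo $m$ divides $h/2$. Thus $m\in\{1,7,31\}$. It follows that $c\in G$ and $G\subset SL_2(\F_3)\times C_m$. As $\phi(31)>t$, we have $m\neq31$. If $m=7$, then $G$ has an element of order 28, and Proposition \ref{cyc} gives $(h,t)=(6,12)$.

{\bf Second case: $P$ is cyclic of order $p^a$.}
Let $e>1$ be the order of the action of $\sigma$ on $P$. Then $e\mid p-1$. Write $N=em$. Let $c$ generate the cyclic group $P\times\langle\sigma^e\rangle$ of order $M=p^am$, and use the notation of the previous proof. Let $f$ be the order of $p$ modulo $m$.

The element $\sigma$ acts on $F_v=\Q_p(\zeta_M)$, fixing $\zeta_m$. If $Z$ is its fixed field, $F_v/Z$ is totally and tamely ramified of degree $e$. The $v$-factor of $\Q_p[G]/(\Phi_M(c))$ is the cyclic algebra $A=(F_v/Z,\sigma,\zeta_m)$, of dimension $ed$ over $\Q_p$. It is simple and maps to $\DD$, so it is a division algebra. We obtain three conditions:
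\begin{equation}\label{three}
\gcd\Big(e,\frac{p^f-1}{m}\Big)=1,\qquad\gcd(e,s)=1,\qquad ed\mid\dim V_v .
\end{equation}
The first says that $\zeta_m$ has order $e$ modulo norms, since a unit of $Z$ is a norm exactly when its residue is an $e$-th power in $\F_{p^f}$. The second holds because the centralizer of $Z$ in $\DD$ is a division algebra $A\otimes_ZA'$ with $A'$ of degree $s$. The third holds because $V_v$ is an $A$-module. The first condition implies $e\mid m$.

Suppose $M$ is not split. Then $-1\equiv1$ modulo $e$, so $e=2$. If $m>2$, then $f$ is even and $m\mid p^{f/2}+1$, so $(p^f-1)/m$ is even, a contradiction. Hence $m=2$ and $p\equiv3$ modulo 4. By (\ref{dimV}) and (\ref{three}), $s$ is odd and $n$ is even. Thus $G=C_{p^a}\rtimes C_4$ and $(h,t)=(s\phi(p^a),n\phi(p^a))$, with $p^a\in\{3,7,9,11\}$. These cases are covered by Table 1.

Suppose $M$ is split. Then $m>2$, $\gcd(m,p-1)>1$ and $\phi(p^a)\phi(m)\leq20$. The candidates are as follows.
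\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$p^a$&$m$&$m$ with $M$ split\\ \hline
3&$4,8,10,14,16,20,22$&$8,16,20,22$\\
5&$4,6,8,12$&$4,8,12$\\
7&$3,4,6$&$3,6$\\
9&$4$&none\\
11&$4,6$&none\\ \hline
\end{tabular}
\end{center}
The first condition of (\ref{three}) excludes $(p,m)=(3,20)$ and $(5,12)$. In the other cases $\phi(M)\geq8$, so $n\leq2$, and $e\mid n-s$ gives $n=s$. If $n=s=2$, then $\phi(M)=8$ and $e$ is even, contrary to $\gcd(e,s)=1$. So $(h,t)=(d,\phi(M))$. In each case $G$ is a subgroup of the group of Table 1 with this type and with $N>4$.
\end{proof}

\section{Cyclic groups and the Frobenius invariant}

Let $\Lambda=U^3\oplus E_8^2$ be the K3 lattice, and let $t\leq20$ be even. By an \emph{$M$-pair} we mean a primitive sublattice $T\subset\Lambda$ of signature $(2,t-2)$ together with an isometry $g$ of $\Lambda$ such that:
\begin{enumerate}
\item[(i)] $g$ preserves $T$ and each component of the positive cone of $S=T^\perp$, and $\Phi_M(g)=0$ on $T$;
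\item[(ii)] $T\otimes\Q_p$ has a $g$-stable totally isotropic subspace of dimension $h$ on which $\Q_p[g]$ acts through a field;
\item[(iii)] if $M\leq2$, then $T\otimes\Q_{l_0}$ is hyperbolic for some prime $l_0\neq p$.
\end{enumerate}

\begin{lem}\label{real}
For every $M$-pair there are a K3 surface $X$ of type $(p,h,t)$ over $\overline{\F}_p$ and an element of $G_X$ such that, for all $l\neq p$, $T_l(X)$ is isometric to $T\otimes\Z_l$, with this element corresponding to $g$.
\end{lem}

\begin{proof}
Let $\mathfrak u$ be the $\Q$-space of skew-adjoint endomorphisms of $T\otimes\Q$ which commute with $g$. We choose $b\in\mathfrak u$ by weak approximation.

The space $T\otimes\R$ is an orthogonal sum of definite planes on which $g$ is a rotation. So $\mathfrak u\otimes\R$ has an element with distinct, non-zero, purely imaginary eigenvalues.

Next let $I\subset T\otimes\Q_l$ be a $g$-stable totally isotropic subspace on which $\Q_l[g]$ acts through a field. Write $T\otimes\Q_l=(I\oplus I^*)\perp I'$ equivariantly, and make $I$ a line over an extension $F$ of that field. Consider the elements of $\mathfrak u\otimes\Q_l$ which preserve the three summands and act on $I$ through $F$. A general one has separable characteristic polynomial, as one sees over $\overline{\Q}_l$. It acts irreducibly on $I$ and on $I^*$. We apply this at $p$ to the subspace in (ii), and at one more prime $l_0$. If $M\leq2$, we take $l_0$ as in (iii) and $I$ of dimension $t/2$. If $M>2$, we take $l_0\equiv1$ modulo $M$, and $I$ an eigenspace of $g$.

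Let $b\in\mathfrak u$ be close to these three local elements. Then $E=\Q[b]$ is a product of CM fields, with conjugation $b\mapsto-b$. It is its own commutant, so $g|_T\in E$. The condition at $l_0$ shows that $E$ is a field. Indeed, for $M\leq2$, $E\otimes\Q_{l_0}$ has two factors, which the conjugation exchanges. For $M>2$, a non-zero rational $b$-stable subspace meets $I$ over $\Q_{l_0}$, so it contains $I$ and is the whole space. By the condition at $p$ and Krasner's lemma, $E$ has a place $w\mid p$ with $w\neq\bar w$ and $[E_w:\Q_p]=h$.

The eigenspaces of $b^2$ on $T\otimes\R$ are definite planes, and exactly one is positive. Take as a period an eigenvector of $b$ in the complexification of that plane. The surjectivity of the period map gives a projective K3 surface $Y$ with transcendental lattice $T$ and complex multiplication by $E$. By (i) and the Torelli theorem, the product of $g$ with an element of the Weyl group is induced by an automorphism $\alpha$ of $Y$. It acts as $g$ on $T$.

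The pair $(Y,\alpha)$ is defined over a number field containing $E$. We complete this field at a place over $w$. By Rizov's main theorem of complex multiplication, the inertia group acts on the $l$-adic cohomology through a finite group. Moreover the Frobenius acts on $T\otimes\Q_l(1)$ as an element $\eta\in E$ with $\eta\bar\eta=1$, which is not a root of unity because $w\neq\bar w$, \cite{It}, Theorem 2.1 and Lemma 4.1. By Proposition \ref{good}, $Y$ has potentially good reduction. By \cite{It}, Theorem 1.1, the reduction $X$ has Picard number $22-[E:\Q]=22-t$ and height $[E_w:\Q_p]=h$. In particular $T_l(X)\simeq T\otimes\Z_l$.

As $\rho(X)=\rho(Y)$, an ample class of $X$ lifts, and the model is projective. By \cite{MM}, Theorem 1, the graph of $\alpha$ specializes to the graph of a birational automorphism of $X$, plus components which dominate neither factor. The birational automorphism is biregular. The other components are products of curves, which act as zero on $T_l(X)$.
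\end{proof}

We will use the following fact about an even indefinite lattice $S$ of rank at least 4 whose discriminant group is generated by $\operatorname{rank}S-2$ elements:
\begin{equation}\label{latt}
O(S)\to O(S^*/S)\text{ is surjective, and $S$ has a vector of square 2.}
\end{equation}
The first part is \cite{Ni2}, Theorem 1.14.2. For the second, each $S\otimes\Z_l$ has an even unimodular summand of rank at least 2, so it represents 2, and \cite{Ca}, Chapter 9, Theorem 1.5 applies.

\begin{lem}\label{pair}
Let $M$ be even and admissible, and let $l_1>19$ be a prime different from $p$ with $l_1\equiv-1$ modulo $M$. Then an $M$-pair exists. If $t\leq18$, we can arrange that the $l_1$-part of $T^*/T$ is $\Z/l_1$ for $M=2$, and an anisotropic plane over $\F_{l_1}$ for $M>2$.
\end{lem}

\begin{proof}
Let $M=2$. Take $a\in\Lambda$ with $a^2=2$, and let $g$ be $1$ on $a$ and $-1$ on $a^\perp$. For every $l$ we have $a^\perp\otimes\Z_l\simeq U^{10}\oplus\langle-2\rangle$. Fix a prime $l_0\equiv3$ modulo 4, different from $p$ and $l_1$. Weak approximation on the Grassmannian gives a primitive $T\subset a^\perp$ of signature $(2,t-2)$ which is isometric to $U^{t/2}$ at $p$ and $l_0$, and to $U^{t/2-1}\oplus\langle-2\rangle\oplus\langle2l_1\rangle$ at $l_1$.

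Let $M>2$. Put $E_0=\Q(\zeta_M)$ and let $F_0$ be its real subfield. We construct $T$ as a $\Z[\zeta_M]$-lattice in a hermitian $E_0$-space of dimension $n$, equipped with the trace form. We prescribe signature $(1,n-1)$ at one real place of $F_0$ and $(0,n)$ at the others. At a finite place $u$ of $F_0$ the following even lattices are available.
\begin{itemize}
\item If $u$ splits, or if the local space is hyperbolic, there is a unimodular lattice of the form $I\oplus I^*$.
\item If $u$ is inert, let $\delta$ generate the different of $F_{0,u}$ and let $\varpi$ be a uniformizer. The two local spaces are $\delta^{-1}\langle1,\dots,1\rangle$ and $\delta^{-1}\langle1,\dots,1,\varpi\rangle$. The first has a unimodular lattice, and is hyperbolic if $n$ is even. The second has a lattice with discriminant group $\Z[\zeta_M]/u$. If $u$ lies over a prime $l\equiv-1$ modulo $M$, this group is an anisotropic plane over $\F_l$.
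\item If $u$ is ramified and $n$ is odd, the space is the sum of a hyperbolic space and a line. In the line take the lattice whose norms generate the inverse different of $F_{0,u}$. Its discriminant group is $\Z[\zeta_M]/(\zeta_M-\zeta_M^{-1})$, whose order is a prime or 4.
\end{itemize}
There is at most one ramified place. There we choose the hyperbolic space if $n$ is even, and any space if $n$ is odd. At the inert places we choose the first space, with the exceptions below. Condition (ii) then follows from (\ref{adm}), since the Witt index is $\lfloor n/2\rfloor$ at a non-split place over $p$.

Suppose $t\leq18$. We choose the second space at one place over $l_1$. At one place over another prime $l_2\equiv-1$ modulo $M$, $l_2\neq p$, we choose the space required by the product formula. By Landherr's theorem a global space exists. It contains an even lattice $T$ with the local discriminant groups above, so $T^*/T$ is generated by two elements. By \cite{Ni2}, Corollary 1.12.3, $T$ embeds primitively in $\Lambda$. By (\ref{latt}), multiplication by $\zeta_M$ extends to an isometry $g$ of $\Lambda$. Composing, if necessary, with the reflection in a vector of $S$ of square 2, we get (i).

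Suppose $t=20$ and $n$ is even. The product of the signs of $(-1)^{n/2}\det$ over the real places is $-(-1)^{t/4}=1$. So there is a space which is hyperbolic at all finite places. We get a unimodular $T$, and we let $g$ be trivial on $S=U$. Finally, if $t=20$ and $n$ is odd, (ii) holds for every hermitian space. In this case we take $(T,g)$ from \cite{BF}, Proposition 1, quoted in the introduction.
\end{proof}

\begin{thm}\label{main1}
Let $p$ be any prime and let $t$ be even.
\begin{enumerate}
\item[(1)] $C_M$ occurs in type $(p,h,t)$ if and only if $M$ is admissible.
\item[(2)] Let $t\leq 18$. There is an $X$ of type $(p,h,t)$ with $G_X\simeq C_M$ if and only if $M$ is admissible and, in case $M$ is odd, $t\geq 12$.
\end{enumerate}
\end{thm}

\begin{proof}
An odd $M$ is admissible if and only if $2M$ is. So (1) follows from Proposition \ref{cyc} and the two lemmas. We prove (2).

{\bf First case: $M$ is even.}
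By Dirichlet's theorem we can choose $l_1$ so that $(l_1+1)/M$ has no prime factor $\leq19$. Let $X$ be given by the two lemmas. An element of $G_X$ of order $M'>1$ is killed by $\Phi_{M'}$, and $\Phi_{M'}(1)$ is prime to $l_1$. So it fixes no non-zero vector of $T_{l_1}(X)^*/T_{l_1}(X)$. For $M=2$ this gives $G_X=\{\pm1\}$. For $M>2$, $G_X$ embeds in the special orthogonal group of the anisotropic plane, which is $C_{l_1+1}$. The prime factors of $|G_X|$ are at most 19, so $G_X=C_M$.

{\bf Second case: $M$ is odd and $t\leq10$.}
Let $Y$ be a lifting of $X$ as in (d). Then $NS(Y)$ has rank at least 12 and its discriminant group has at most 10 generators. By (\ref{latt}) it has a vector of square 2. Minus the reflection in this vector, corrected by the Weyl group, is induced by an automorphism of $Y$. Its specialization gives $-1\in G_X$, so $|G_X|$ is even.

{\bf Third case: $M$ is odd and $t\geq12$.}
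Start from the $2M$-pair $(T,g)$ of the first case. Take a prime $l_0\neq p$ with $l_0\equiv3$ modulo 4 and $l_0\equiv1$ modulo $M$; for $M=1$ take the one in the proof of Lemma \ref{pair}. Then $T\otimes\Z_{l_0}$ is a sum of planes $U$ whose standard bases $e_i,f_i$ consist of eigenvectors of $g$. By Witt cancellation $S\otimes\Z_{l_0}$ is also a sum of planes $U$, with bases $e_i',f_i'$ for $i\leq11-t/2\leq t/2$. For each such $i$, replace the span of $e_i,f_i,e_i',f_i'$ by the span of
$$l_0e_i,\quad f_i,\quad e_i+e_i',\quad (f_i-f_i')/l_0 .$$
We obtain an even unimodular lattice $\Lambda'\simeq\Lambda$ which agrees with $\Lambda$ away from $l_0$. Let $T'$ and $S'$ be its intersections with $T\otimes\Q$ and $S\otimes\Q$. Then $S'\otimes\Z_{l_0}$ is a sum of planes $U(l_0)$.

For each $l$ there is $\gamma_l\in O(S'\otimes\Z_l)$ such that $g|_T\oplus\gamma_l$ preserves $\Lambda'\otimes\Z_l$. For $l\neq l_0$ take $g|_S$. For $l=l_0$ let $\gamma_l$ have the same eigenvalues on $e_i',f_i'$ as $g$ has on $e_i,f_i$. The squares $\gamma_l^2$ have trivial determinant and spinor norm. By strong approximation for the spin group, \cite{Ca}, Chapter 10, they are approximated by some $\gamma\in O(S')$ coming from $\mathrm{Spin}(S'\otimes\Q)$. Such an element preserves the components of the positive cone. So $(T',g^2|_T\oplus\gamma)$ is an $M$-pair. For the resulting $X$, the argument of the first case gives $C_M\subset G_X\subset C_{2M}$.

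Suppose $\beta\in\Aut(X)$ acts as $-1$ on the transcendental cycles. By (d), $\theta=-\beta^*|_{NS(X)}$ is trivial on the whole discriminant group. At $l_0$ this means $\theta\equiv1$ modulo $l_0$. So $\theta$ is a square in $O(NS(X)\otimes\Z_{l_0})$; hence $\det\theta=1$, and its spinor norm is a square in $\Q_{l_0}$. Also $\theta$ extends by the identity to an even unimodular lattice, so its spinor norm is a unit at every prime. As $-1$ is not a square in $\Q_{l_0}$, the spinor norm is 1. Then $\theta$ preserves the components of the positive cone, which is false. So $G_X=C_M$.
\end{proof}

\section{Non-cyclic groups}

We begin with a construction in characteristic 2 and 3. For rational functions $f(u)$ and $c(u)$, let $X_f$ be the relatively minimal elliptic surface
$$y^2+y=x^3+f(u)\quad(p=2),\qquad c(u)y^2=x^3-x+f(u)\quad(p=3).$$
We take $f$ in one of the vector spaces $\VV$ of Table 2. We put $c=u^4-1$ in the last row and $c=1$ in the others.

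\begin{center}
\begin{tabular}{|c|c|c|l|}
\hline
$p$&$h$&$r$&basis of $\VV$\\ \hline
2&2&$a+b$&$u^j$, $j$ odd, $-b\leq j\leq a$, where $a,b\in\{1,3,5\}$\\
2&6&$6,8,10$&$u^j$, $j$ odd, $1\leq j\leq r+1$\\ \hline
3&2&$a+b$&$u^j$, $j\in\{\pm1,\pm5\}$, $-b\leq j\leq a$, where $a,b\in\{1,5\}$\\
3&2&$4,8$&$u^j-u^{-j}$, $j\in\{1,2,4\}$, $j\leq r/2$\\
3&6&$10$&$u,\ u^5,\ u^7,\ u^{11}$\\
3&6&$8$&$u/(u^2-1),\ u/(u^2+1),\ u/(u^2+1)^2$\\ \hline
\end{tabular}

\smallskip
Table 2
\end{center}

Let $B\subset\PP^1$ be the complement of the poles, and let $\VV^\circ\subset\VV$ be the open set where all pole orders are maximal. For $f\in\VV^\circ$ let $C_f$ be the smooth projective curve $z^p-z=-f$, with $\sqrt c$ adjoined. It is a cyclic cover of $\PP^1$ with group $\Gamma$ of order 2, 3 or 6. Let $H_f\subset H^1(C_f,\overline{\Q}_l)$ be the eigenspace of a faithful character of $\Gamma$. Its dimension is $-2+\sum(1+\text{pole order})$, which is the number $r$ in the table. Over $\F_q$ the trace of Frobenius on $H_f$ is $-S_q(f)$, where
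$$S_q(f)=\sum_{u\in B(\F_q)}\eta(c(u))\,\zeta_p^{\Tr f(u)}.$$
Here $\eta$ is the quadratic character. The factor $\eta(c(u))$ is read as 1 if $c=1$ or $u=\infty$.

For $p=3$ there is an involution $\iota$, namely $u\mapsto-u$ or $u\mapsto1/u$, with $f\circ\iota=-f$ and $c\circ\iota=c$. Its lift to $C_f$ exchanges the two faithful characters, and identifies $H_f$ with the invariant part of the sum of their eigenspaces. Thus, for both primes, the $H_f$ are the first cohomology groups of an abelian scheme over $\VV^\circ$. In particular they carry a symplectic form, and $S_q(f)\in\Z$.

The group $\Gamma$ acts faithfully on the supersingular elliptic curve $E$ given by $y^2+y=x^3$, respectively $y^2=x^3-x$, and $X_f$ is birational to $(E\times C_f)/\Gamma$. So, over a large finite field:
\begin{quote}
$(*)$ Apart from numbers $q\zeta$ with $\zeta$ a root of unity, the Frobenius eigenvalues on $H^2(X_f)$ are $\sqrt q$ times those on $H_f$, each taken twice.
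\end{quote}
Clearing denominators gives a Weierstrass equation with $\deg a_i\leq2i$, so $X_f$ is a K3 surface or is ruled. If $H_f$ has least slope $\lambda<1/2$, then $(*)$ shows that $X_f$ is a K3 surface whose height satisfies $1/h=1/2-\lambda$.

Assume this is the case. For $p=2$, the group $\Aut(E)=SL_2(\F_3)$ acts on $X_f$. For $p=3$, the maps $x\mapsto x+1$ and $(x,y,u)\mapsto(-x,\sqrt{-1}\,y,\iota u)$ generate $C_3\rtimes C_4$. In both cases the quotient of $X_f$ by any minimal normal subgroup is rational, so that subgroup has no invariants in $T_l(X_f)$. Hence the group embeds in $G_{X_f}$.

\begin{prop}\label{fam}
For each space $\VV$ in Table 2 there is $f\in\VV^\circ(\overline{\F}_p)$ such that $X_f$ is a K3 surface of type $(p,h,2r)$.
\end{prop}

\begin{proof}
{\bf The height.}
In the rows with $h=2$ we have $S_q(f)\equiv q-1$ modulo $1-\zeta_p$, so $\lambda=0$ for all $f\in\VV^\circ$.

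In the other rows, the $L$-function of $f$ is congruent modulo $1-\zeta_p$ to that of $f=0$. The latter is $(1-qT)^{-1}$ or the $L$-polynomial of the supersingular curve $w^2=u^4-1$. Both are congruent to 1, so $\lambda>0$. It is enough to find one $f\in\VV^\circ$ with $\lambda\leq1/3$. Then $\lambda\leq1/3$ on a dense open set by semicontinuity, and the height there is 6 by Proposition \ref{noncyc}.

For $p=2$, the polynomials $u^7$, $u^9+u^7+u$ and $u^{11}+u^7+u$ all have $S_8=-6$, so $\lambda\leq1/3$.

For $p=3$ and $q=27$ we have $S_{27}(0)=27$ or $0$. Taking real parts gives
$$S_{27}(f)\equiv-\tfrac32Q(f)\pmod 9,\qquad Q(f)=\sum_{u\in B(\F_{27}),\,u\neq\infty}c(u)^{13}(\Tr f(u))^2\in\F_3 .$$
The quadratic form $Q$ on $\VV(\F_{27})$ is non-zero if $\sum c^{13}f_1^3f_2\neq0$ for some $f_1,f_2$, as one sees by expanding its polar form at $(af_1,bf_2)$ in $a,b\in\F_{27}$. For $r=10$ take $f_1=u^7$ and $f_2=u^5$. For $r=8$ take $f_1=u/(u^2+1)$ and $f_2=u/(u^2+1)^2$. Then the summand is $u^4(u^2-1)^{13}(u^2+1)^8$, which has degree 46 and in which $u^{26}$ has coefficient 1. In both cases the sum is $-1$. So $Q$ is non-zero on at least a third of $\VV(\F_{27})$, while the complement of $\VV^\circ$ contains at most $2/27$ of the points. We get $f\in\VV^\circ$ with $9\nmid S_{27}(f)$, and then $\lambda\leq1/3$.

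{\bf The Picard number.}
Work over $\F_{p^2}$ and divide each Frobenius by $\sqrt q$. Let $\GG\subset Sp(H)$ be the Zariski closure of the resulting monodromy group of the family $H_f$. It is infinite, because some $H_f$ has a slope less than $1/2$. We claim that $\GG^\circ$ has no zero weight on $H$.

We use the method of moments and Larsen's alternative, \cite{Ka}. By Deligne's estimates, the dimension of $\End_\GG(H^{\otimes j})$ is at most the limit superior, over $q$, of the mean of $|S_q(f)|^{2j}/q^j$. In each row $\VV$ generates the function field of $\PP^1$. So there are $q+O(1)$ pairs $(u_1,u_2)$ with $f(u_1)=f(u_2)$ for all $f$. By orthogonality of characters the second moment is at most 1, and $H$ is irreducible. Thus $H$ is a sum of conjugate non-trivial irreducible $\GG^\circ$-modules.

If $r\in\{2,4,8\}$, these modules have dimension 1, 2 or 4, or are symplectic of dimension 8. In each case the image of the connected reductive group $\GG^\circ$ contains the scalar $-1$, and the claim follows.

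If $r\in\{6,10\}$, then $c=1$, and we count the $(u_1,\dots,u_4)$ with $\sum f(u_i)=0$ for all $f$. Let $e_i$ be their elementary symmetric functions. Since $u\in\VV$, we have $e_1=0$. Then
$$\sum u_i^{-1}=e_3/e_4,\quad\sum u_i^3=3e_3,\quad\sum u_i^5=-5e_2e_3,\quad\sum u_i^7=7e_3(e_2^2-e_4).$$
In each row it follows that $e_3=0$ outside a set of dimension at most 1. If $e_1=e_3=0$, the $u_i$ form two pairs with sum zero. So there are at most $3q^2+O(q)$ solutions, and $\dim\End_\GG(H^{\otimes2})\leq3$. Since $\wedge^2H$ is reducible, $\mathrm{Sym}^2H=\mathfrak{sp}(H)$ is irreducible. It contains the non-zero submodule $\mathrm{Lie}\,\GG$, so $\GG=Sp(H)$. This proves the claim.

Choose $n_0>0$ divisible by the orders of all roots of unity of degree at most 10. By the claim, $\det(\gamma^{n_0}-1)$ does not vanish identically on $\GG$. By the Chebotarev theorem, every dense open subset of $\VV^\circ$ has a closed point whose normalized Frobenius has no root of unity as an eigenvalue. By $(*)$ we have $t=2r$ at this point.
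\end{proof}

For the remaining groups in odd characteristic we use Table 3. The last surface belongs to the family studied in \cite{DK}, \cite{Sc}. Most of the others are Artin--Schreier forms of equations in \cite{Ko}, \cite{MO}; see also \cite{Ke}, \cite{WZ} for wild automorphisms of such surfaces. In the row of $C_{p^a}\rtimes C_N$, $\mu$ is a primitive $N$-th root of unity, and the last column gives the image of $(x,y,u)$.

\begin{center}
\begin{tabular}{|c|c|l|l|}
\hline
$p$&group&equation&$\beta$\\ \hline
3&$C_9\rtimes C_4$&$y^2=x^3-x+u^7-u^5$&$(-x,\mu y,-u)$\\
3&$C_3\rtimes C_{16}$&$y^2=x^3-x+u^8$&$(-x,\mu^4y,\mu u)$\\
3&$C_3\rtimes C_{32}$&$uy^2=x^3-x+u^8$&$(-x,\mu^7y,\mu^2u)$\\
3&$C_3\rtimes C_{44}$&$y^2=x^3-x+u^{11}$&$(-x,\mu^{11}y,\mu^2u)$\\
5&$C_5\rtimes C_{16}$&$y^2=x^3+(u^5-u)x$&$(\mu^2x,\mu^3y,\mu^4u)$\\
5&$C_5\rtimes C_{32}$&$y^2=x^5+(u^5-u)x$&$(\mu^2x,\mu^5y,\mu^8u)$\\
7&$C_7\rtimes C_{36}$&$y^2=x^3+u^7-u$&$(\mu^2x,\mu^3y,\mu^6u)$\\
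11&$C_{11}\rtimes C_4$&$y^2=x^3+x+u^{11}-u$&$(-x,\mu y,-u)$\\ \hline
\end{tabular}

\smallskip
Table 3
\end{center}

\begin{prop}\label{spor}
Each equation of Table 3 defines a K3 surface $X$ of finite height, and the indicated group embeds in $G_X$.
\end{prop}

\begin{proof}
The sixth surface is a double plane branched along a smooth quintic and a transversal line. The third can be written $y^2=x^3-u^2x+u^{11}$. This and the other six equations are Weierstrass equations with $\deg a_i\leq2i$ which are minimal at every point of $\PP^1$. So all eight minimal models are K3 surfaces.

In the first row let $\alpha(x,y,u)=(x-u^2-u,y,u+1)$; its cube is $x\mapsto x+1$. In the other rows let $\alpha$ be $x\mapsto x+1$ for $p=3$, and $u\mapsto u+1$ for $p\geq5$. Substitution shows that $\alpha$ and $\beta$ generate the indicated group. The two-form is $dx\wedge du/y$, divided by $u$ in the third row, and $\beta$ multiplies it by a primitive $N$-th root of unity. The quotient by the subgroup of order $p$ is rational, because the equation is linear in $x^3-x$ or in $u^p-u$. So the group embeds in $G_X$ if the height is finite.

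For a supersingular K3 surface of Artin invariant $\sigma$ in odd characteristic, $|\im\rho_X|$ divides $p^\sigma+1$, \cite{Ny}, Theorem 2.1. This proves that the height is finite in the six rows with $N>4$.

In the first row, $X$ is birational to $(E\times C)/C_3$, where $C$ is the curve $z^3-z=u^5-u^7$. In Witt vectors of length 2, $C$ is the $\Z/9$-cover $(u^3,z^3)-(u,z)=(w,0)$ of the $w$-line. The Frobenius elements at $w=0,\pm1$ are $0,\pm1$. So the Frobenius over $\F_3$ has trace $-(1+\zeta_9+\zeta_9^{-1})$ on a faithful eigenspace of $H^1(C)$. This number has 3-adic valuation $1/3$. Hence $C$ is not supersingular, and as in $(*)$ neither is $X$.

In the last row let $\varphi$ be the Frobenius over $\F_{11}$. If $X$ were supersingular, the eigenvalues of $\varphi/11$ on $H^2$ would be algebraic integers. Since $\alpha$ has order 11 and commutes with $\varphi$, the numbers of fixed points of $\varphi$ and $\alpha^{-1}\varphi$ would be congruent modulo $11^2$. But the curves $y^2=x^3+x$ and $y^2=x^3+x+1$ have 12 and 14 points over $\F_{11}$, and the fiber at infinity is a cuspidal cubic. So the two numbers are $11\cdot12+12$ and $11\cdot14+12$.
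\end{proof}

\begin{thm}\label{main2}
A non-cyclic group occurs in type $(p,h,t)$ if and only if it is isomorphic to a subgroup of a group listed for $(p,h,t)$ in Table 1.
\end{thm}

\begin{proof}
The condition is necessary by Proposition \ref{noncyc}. The same proposition shows that the surfaces of Table 3 have the types given in Table 1. The surface $y^2+y=x^3+u^7$ has finite height, as we saw above, and $u\mapsto\zeta_7u$ has order 7 on its two-form. So it realizes $SL_2(\F_3)\times C_7$, necessarily in type $(2,6,12)$.

Proposition \ref{fam} realizes $SL_2(\F_3)$ and $C_3\rtimes C_4$ in all their types except $(3,6,12)$, $(3,10,20)$ and $(2,10,20)$. The first two are covered by $C_9\rtimes C_4$ and $C_3\rtimes C_{44}$. For the last take $f=u^{11}+u^5$. For $q=2,4,8,16,32$ one finds $S_q(f)=2,4,-4,0,12$. (For $q=8$ and $32$ the sum is 1 plus the Kloosterman sum $\sum_{v\neq0}(-1)^{\Tr(v+1/v)}$.) So the $L$-polynomial of the genus 5 curve $C_f$ begins with
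$$1+2T+4T^2+4T^3+4T^4+4T^5 .$$
Its least slope is $2/5$. Hence $X_f$ has height 10, and $t=20$.
\end{proof}

\begin{cor}
Let $t$ be even and $2h\leq t\leq 20$. The map $p_{l,X}$ fails to be bijective for some $X$ of type $(p,h,t)$ if and only if $p-1$ divides both $h$ and $t$. It is bijective for all $X$ of finite height in characteristic $p$ if and only if $p\geq 13$. The maximum of $|G_X|$ is $168,132,160,252$ for $p=2,3,5,7$ respectively, and is at most 66 for $p\geq 11$.
\end{cor}

\begin{proof}
By Proposition \ref{free}, $p_{l,X}$ has a kernel exactly when $C_p\subset G_X$. The number $M=p$ is not split and has $d=p-1$. So the first two assertions follow from Proposition \ref{cyc}, Theorem \ref{main1} and $h\leq10$. The last follows from Theorem \ref{main2}, because $\phi(M)\leq20$ implies $M\leq66$.
\end{proof}

\begin{ex}
The table lists all the pairs (height, Picard number) of K3 surfaces of finite height having an automorphism of order 20 on the transcendental cycles. Each pair is attained over $\overline{\F}_p$ by a surface with $G_X\simeq C_{20}$. For $p\neq2,5$, the height in Picard number 14 is the one given by \cite{J1}, Corollary 4.3.

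\begin{center}
\begin{tabular}{|c|c|c|}
\hline
characteristic&order on the two-forms&$(h,\rho(X))$\\ \hline
$1$ modulo 20&20&$(1,14),(1,6),(2,6)$\\ \hline
$9,11$ modulo 20&20&$(2,14),(2,6),(4,6)$\\ \hline
$3,7,13,17$ modulo 20&20&$(4,14),(4,6),(8,6)$\\ \hline
$19$ modulo 20&20&$(2,6)$\\ \hline
5&4&$(4,14),(4,6),(8,6)$\\ \hline
2&5&$(8,6)$\\ \hline
\end{tabular}
\end{center}
\end{ex}

\end{document}
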